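\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Luniv}{{\mathcal L}_{\on{univ}}}
\newcommand{\MB}{{\mathsf{MB}}}
\newcommand{\Mb}{{\underline{\mathsf{MB}}}}
\newcommand{\MLoc}{{\mathsf{MLoc}}}
\newcommand{\Ht}{{\mathsf H}}
\newcommand{\Det}{{\mathsf{det}}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Dqc}{D_{\on{qcoh}}}
\newcommand{\Nm}{\on{Nm}}
\newcommand{\Tr}{\on{Tr}}
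\newcommand{\tr}{\on{tr}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Conn}{\on{Conn}}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\fin}{{\on{fin}}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A Short Proof of Mirabolic Langlands Duality]{A Short Proof of Mirabolic Langlands Duality in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nevins's equivalence between localized twisted $\D$-modules on the stack of mirabolic bundles on a curve in characteristic $p$ and quasicoherent sheaves on the stack of generic mirabolic local systems. The kernel is written down directly, as the norm of a rank one connection along divisors on the spectral curve. One residue computation then reduces the theorem to Mukai's equivalence for Jacobians. We also deduce the eigenvalue property for all the Hecke functors.
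\end{abstract}

\maketitle

\section{Introduction}
In characteristic $p$, differential operators form an Azumaya algebra over their center. Bezrukavnikov and Braverman \cite{BB} used this to prove a generic geometric Langlands equivalence for $GL_n$, and Nevins \cite{N} proved a twisted, tamely ramified version for mirabolic bundles, which in genus one describes the quantum Calogero-Moser system. This paper gives a simpler proof of Nevins's theorem.

\subsection{Mirabolic Langlands Duality}
Let $X$ be a smooth connected projective curve of genus at least $1$ over an algebraically closed field $k$ of characteristic $p>n\geq 1$. Choose $b\in X$ and $\lambda\in k\sm{\mathbb F}_p$. A {\em mirabolic bundle} $E_\bullet=(E\subset E_1)$ is an inclusion of rank $n$ bundles whose quotient has length one and is supported at $b$; it amounts to a bundle $E$ with a line in the fiber $E_b$. The stack $\MB$ of mirabolic bundles carries the line bundle
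\[
\Det=\det(E_b)\otimes (E_1/E)^{\otimes -n},
\]
and $\D_\MB(\lambda)$ denotes the crystalline differential operators twisted by $\Det^{\otimes\lambda}$. For $\overline{\ell}\in{\mathbb Z}/p{\mathbb Z}$, let $\MLoc=\MLoc_n^\lambda(X,\overline{\ell})$ be the stack of $\lambda$-twisted mirabolic local systems whose degree is $\overline{\ell}$ modulo $p$. Both $\D_\MB(\lambda)$ and $\MLoc$ live over a Hitchin base, and a superscript $\circ$ denotes restriction to the locus of smooth spectral curves. These definitions, which are those of \cite{N}, are recalled below.

\begin{thm}[{\cite[Theorem~1.1]{N}}]\label{thm 1}
For every $\overline{\ell}$ there is an equivalence
\[
\Phi: D\big(\D_\MB(\lambda)\big)^\circ\longrightarrow \Dqc\big(\MLoc_n^\lambda(X,\overline{\ell})^\circ\big)
\]
of quasicoherent derived categories, given by a Fourier-Mukai kernel over the Hitchin base.
\end{thm}

Let ${\mathbf H}_r$ be the $r$th Hecke functor, and ${\mathbf T}_r$ the functor of tensoring with the $r$th exterior power of the universal local system (Section \ref{hecke section}).

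\begin{thm}[{\cite[Theorem~1.2]{N}}]\label{thm 2}
The kernel can be chosen so that $\Phi\circ{\mathbf H}_r\simeq{\mathbf T}_r\circ\Phi$ for all $1\leq r\leq n$.
\end{thm}

\subsection{Methods}
The only earlier proof of Theorem \ref{thm 1} that we know is the one in \cite{N}. It extends $\D_X(\lambda)$ to a ramified order on a ruled surface, and describes local systems through Rees algebras, Veronese subrings and an extension theorem for modules over that order. Following \cite{BB}, it then uses Hecke correspondences to show that the canonical one-form is multiplicative, makes the gerbe of splittings of $\D_\MB(\lambda)$ into a commutative group stack, and computes the Cartier dual of that stack. The later equivalences of Chen-Zhu \cite{CZ}, for other groups, and of Shen \cite{Sh}, for nilpotent residues, also pass through multiplicative gerbes and their duals.

Our proof of Theorem \ref{thm 1} uses none of these constructions, and no result of \cite{N}. It has three steps.
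\begin{enumerate}
\item Near its one point at infinity, a spectral curve $\Sigma$ maps to a second twisted cotangent bundle. Gluing two rings of twisted differential operators gives an Azumaya algebra on all of $\Sigma$, and its splitting modules are exactly the local systems (Proposition \ref{loc prop}). So no order is needed.
\item If a Higgs bundle is described by a divisor $\sum (x_i,y_i)$ on $\Sigma$, then the canonical one-form is $\sum y_i\,dx_i$ (Proposition \ref{key}). This is a residue computation.
\item A local system gives a rank one connection with $p$-curvature $y\,dx$. By (2), its norm along a variable divisor splits $\D_\MB(\lambda)$. Divisors that avoid the point at infinity form an {\em affine} bundle over the Picard scheme, so the splitting descends with no cocycle to check. It is the kernel, and locally on the base it is a Poincar\'e bundle tensored with a fixed splitting.
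\end{enumerate}

Several of the ideas are borrowed. The reduction to a twisted Fourier-Mukai transform is due to \cite{BB}, and Groechenig \cite{Gr} compares connections with Higgs bundles \'etale locally on the Hitchin base. The dictionary between splittings and rank one connections appears in \cite{BB,OV,CZ,Sh}. The formula in (2) is classical separation of variables (see \cite{GNR}), and its one-point case is central in \cite{BB,N}. Step (3) adapts Deligne's proof of geometric class field theory by symmetric powers (see \cite{Fr}). The surface implicit in (1) is of the kind used for meromorphic Higgs bundles in \cite{KS}. What we add is the glued algebra in (1) and the observation that (2) and (3) make group structures unnecessary.

Section \ref{TDOs} collects what we need about differential operators. Sections \ref{higgs section} and \ref{loc section} carry out steps (2) and (1), and Section \ref{FM section} proves Theorem \ref{thm 1}. Section \ref{hecke section} is needed only for Theorem \ref{thm 2}.

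\subsection{Notation and Conventions}
Put $c=\lambda^p-\lambda$; the hypotheses give $mc\neq0$ for $1\leq m\leq n$. We write $Z'$ for the Frobenius twist of $Z$. Since $k$ is perfect, each $k$-scheme $S$ is the twist of a $k$-scheme $\wt S$, with Frobenius map $\Fr:\wt S\to S$. A line bundle, its twist and its pullbacks share one name. Let $z$ be a local coordinate on $X$ at $b$, let $t=z^p$ be the corresponding coordinate on $X'$, and let $K=K_{X'}$. Functors between derived categories are derived.

\section{Twisted Differential Operators and Rank One Connections}\label{TDOs}
In this section we translate splittings of differential operators into connections, and then explain how to take norms of connections and how to descend splittings.

\subsection{Twisted Forms}
Let $Z$ be smooth, with a line bundle $\Lambda$. A module over $\D_Z(\lambda)=\D_Z(\Lambda^{\otimes\lambda})$ is an $\cO$-module with a flat connection $\nabla^s$ for each local generator $s$ of $\Lambda$, subject to $\nabla^{hs}=\nabla^s-\lambda\,dh/h$. Similarly, a {\em twisted form} $\eta$ on a smooth scheme $S$ with a line bundle is a family of one-forms $\eta^s$ with
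\[
\eta^{hs}=\eta^s-c\,dh/h .
\]
Twisted forms are the sections of the twisted cotangent bundle $T^*_S(c)$. The total space $T^*_{Z'}(c)$ carries a tautological twisted form $\theta_Z$.

The $p$-curvature of $d+\lambda\,dh/h$ is $c\,dh'/h'$, where $h'$ is the twist of $h$. Hence the $p$-curvature of a line bundle with twisted flat connection on $\wt S$ is a twisted form on $S$. Let $\Conn(S,\eta)$ be the groupoid of those with $p$-curvature $\eta$. Its objects can be pulled back along any map of smooth schemes. They can also be tensored; this multiplies the twisting bundles and adds the forms.

\subsection{The Azumaya Property}
A {\em splitting module} of an Azumaya algebra $\cB$ is a vector bundle $P$ with $\cB\cong{\mathcal E}nd(P)$. Tensoring with $P$ is an equivalence from $\cO$-modules to $\cB$-modules, and any two splitting modules differ by a line bundle.

\begin{thm}[{\cite[Theorem~2.2.3, Section~2.3]{BMR}, \cite[Proposition~3.7]{BB}}]\label{azumaya}
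\mbox{}
\begin{enumerate}
\item $\D_Z(\lambda)$ is an Azumaya algebra of rank $p^{2\dim Z}$ on $T^*_{Z'}(c)$, whose center acts on modules by $p$-curvature.
\item For a map $f:Y\to Z$ of smooth schemes, the transfer bimodule $\D_{Y\to Z}=f^*\D_Z(\lambda)$ is a Morita equivalence between the pullbacks of $\D_Z(\lambda)$ and $\D_Y(\lambda)$ to $Y'\times_{Z'}T^*_{Z'}(c)$.
\end{enumerate}
\end{thm}
Both assertions are local, so they reduce to the untwisted case. Transfer bimodules are compatible with composition. For a stack $Z$, the Azumaya algebra on the smooth Deligne-Mumford locus of $T^*_{Z'}(c)$ is defined so that (2) holds for smooth charts \cite[Section~3.13]{BB}, \cite[Section~2]{Tr}. Then (2) holds for every $f$, since $f$ lifts \'etale locally to a chart and two lifts are compared on the fiber product of the charts.

\begin{lemma}\label{dictionary}
Let $S$ be a smooth scheme and $\xi:S\to T^*_{Z'}(c)$ a morphism. The groupoid of splitting modules of $\xi^*\D_Z(\lambda)$ is equivalent to $\Conn(S,\xi^*\theta_Z)$. Tensoring with a line bundle $R$ on $S$ corresponds to tensoring with $\Fr^*R$. The equivalence respects pullback in $S$, products in $Z$, and the equivalences of Theorem \ref{azumaya}(2).
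\end{lemma}
\begin{proof}
Apply Theorem \ref{azumaya}(2) to the map $\wt S\to Z$ underlying $\xi$, and restrict along $(1,\xi):S\to S\times_{Z'}T^*_{Z'}(c)$. This makes $\xi^*\D_Z(\lambda)$ Morita equivalent to the restriction of $\D_{\wt S}(\lambda)$ to the graph of $\xi^*\theta_Z$. Modules over the latter are twisted flat connections with $p$-curvature $\xi^*\theta_Z$. Such a module is a splitting module when it is locally free of rank $p^{\dim S}$ on $S$, that is, when it is a line bundle on $\wt S$. The compatibilities are those of the transfer bimodules.
\end{proof}
Concretely, when $Z$ is a scheme, a splitting module is a line bundle on $Z\times_{Z'}S$ with a twisted connection along $Z$ of $p$-curvature $\xi$; this holds also for singular $S$. The equivalence of the lemma pulls it back along $\wt S\to Z\times_{Z'}S$.

\subsection{Norms}
Let $C\to S$ be a smooth quasiprojective family of curves over a smooth scheme. By a {\em divisor} on $C$ we mean a difference of effective relative divisors that are finite over $S$. A line bundle on $C$ has a norm $\Nm_D$ along a divisor $D$, which is a line bundle on $S$.

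\begin{lemma}\label{norms}
A twisted form $\eta$ on $(C,\Lambda)$ has a trace $\Tr_D\eta$, a twisted form on $(S,\Nm_D\Lambda)$. Each $N\in\Conn(C,\eta)$ has a norm $\Nm_DN\in\Conn(S,\Tr_D\eta)$. These operations commute with base change, are additive in each argument, and are given by restriction when $D$ is a section. Moreover $\Nm_D\Fr^*R=\Fr^*\Nm_DR$.
\end{lemma}
\begin{proof}
It suffices to treat the universal effective divisor of degree $m$, over the relative symmetric power $C^{(m)}$. First let $\eta$ be an ordinary form. The form $\sum pr_i^*\eta$ on $C^m$ descends to $C^{(m)}$ away from the diagonals. It is enough to check regularity in codimension one, where only two points collide. Let $u_1,u_2$ be their values under a relative \'etale coordinate, and $e_1,e_2$ the elementary symmetric functions. Locally, functions on $C^2$ are spanned over symmetric functions by $1$ and $u_1$. So regularity follows from
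\[
du_1+du_2=de_1,\qquad u_1du_1+u_2du_2=e_1de_1-de_2 .
\]
This defines $\Tr_D$ on ordinary forms given near $D$.

Locally on the base, $\Lambda$ and $N$ have generators near $D$. Use the norms of these as generators of the norm bundles, and take traces of $\eta^s$ and of the connection form. The transformation rules, flatness, the value of the $p$-curvature and the other assertions are equalities of forms. They can be checked on the generically \'etale cover $C^m$. There $D$ is a sum of sections, and we are simply adding forms and tensoring connections.
\end{proof}

\subsection{Descent of Splittings}
\begin{lemma}\label{descent}
Let $\cB$ be an Azumaya algebra on a smooth scheme $S$, and let $\rho:W\to S$ be a torsor under a vector bundle. Then $\rho^*$ is a bijection between isomorphism classes of splitting modules of $\cB$ and of $\rho^*\cB$.
\end{lemma}
\begin{proof}
The map $\rho$ has Zariski local sections. So if $\rho^*\cB$ splits, then $\cB$ splits at the generic points of $S$, and hence on $S$ \cite[Corollary~IV.2.6]{Mi}. In that case the two sets are torsors under $\on{Pic}(S)\cong\on{Pic}(W)$.
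\end{proof}

\section{Mirabolic Bundles and Spectral Curves}\label{higgs section}
In this section all bundles live on $X'$. Let $\Mb$ be the stack of mirabolic bundles with a trivialization of $E_1/E$. Then $\MB=\Mb\times B\Gm$, and $\Det$, the twisted cotangent bundle and $\D_\MB(\lambda)$ are all pulled back from $\Mb$.

\subsection{The Twisted Cotangent Bundle of $\MB$}\label{cotangent}
Let $s$ be a basis of $\Det$ at $E_\bullet$. A point of $T^*_{\MB'}(c)$ over $E_\bullet$ is a linear functional on first-order deformations of $(E_\bullet,s)$ that takes the value $-c$ on the rescaling $(1+\varepsilon)s$.

Every deformation comes from a pair $(\gamma,a)$, where $\gamma=(\gamma_x)$ is an adele of ${\mathcal E}nd(E)$ and $a\in k$: move the lattices at $x$ by $1+\varepsilon\gamma_x$, carry $s$ along, and multiply it by $1+\varepsilon a$. The trivial deformations are spanned by the pairs $(\gamma,0)$ with $\gamma$ rational and the pairs
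\begin{equation}\label{integral pairs}
\big(\gamma,\ n\gamma|_{E_1/E}-\tr(\gamma|_{E_b})\big),\qquad \gamma \text{ preserving } E_\bullet .
\end{equation}
By Serre duality, the functionals are therefore
\begin{equation}\label{pairing}
(\gamma,a)\longmapsto \sum_x\Res_x\tr(\phi\gamma_x)-ca,
\end{equation}
where $\phi$ is a rational section of ${\mathcal E}nd(E)\otimes K$ for which \eqref{pairing} kills \eqref{integral pairs}. The condition says that $\phi$ maps $E$ to $E\otimes K(b)$, and that $\Res_b\phi+c$ is $nc$ times a projector onto the distinguished line. We call such a $\phi$ a {\em Higgs field} on $E_\bullet$. Serre duality gives the same description of $T^*_{\MB'}(c)$ in families.

\subsection{Spectral Curves}\label{curves}
On $X$ we twist by $\cO(b)$. Away from $b$, the generator $1$ identifies $T^*_{X'}(c)$ with $T^*_{X'}$. If $y\,dt$ is the tautological form there, the generator $1/t$ gives the fiber coordinate
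\[
w=y+c/t
\]
on $T^*_{X'}(c)$ near $b$. Let $A_m$ be the bundle on $X'$ of functions on $T^*_{X'}(c)$ of degree at most $m$ along the fibers. The bundle $V=A_n\otimes K^n(b)$ has a filtration with quotients $K^i(b)$, $0\leq i\leq n$. The {\em Hitchin base} $\Ht$ is the affine space of sections $f$ of $V$ with leading coefficient $1\in H^0(\cO(b))=k$. Each $f$ cuts out a {\em spectral curve} $\Sigma$ in the ${\mathbf P}^1$-bundle that compactifies $T^*_{X'}(c)$.

Near $b$ we have $tf=tw^n+a_1w^{n-1}+\dots+a_n$ with $a_i$ regular. The coefficient of $y^{n-1}$ in $f$ is a one-form that is regular away from $b$ and equals $(nc+a_1)\,dt/t$ near $b$. Its residue vanishes, so $a_1(b)=-nc\neq0$. In the coordinate $v=1/w$ the curve is $t+a_1v+\dots+a_nv^n=0$. Thus $\pi:\Sigma\to X'$ is finite flat of degree $n$, and $\Sigma$ meets the section at infinity transversally in one point $\infty$, at which $\pi$ is \'etale. Over the formal disc at $b$, and in any family, Hensel's lemma gives a decomposition
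\begin{equation}\label{two pieces}
\wh\Sigma=\Sigma^\fin\sqcup\Sigma^\infty,\qquad f=f^\fin(w)\,(w-w_\infty).
\end{equation}
Here $f^\fin$ is monic with regular coefficients, and $w_\infty-nc/t$ is regular. In particular,
\begin{equation}\label{regular}
y+c/t \text{ is regular on }\Sigma^\fin,\qquad y+(1-n)c/t\text{ is regular on }\Sigma^\infty .
\end{equation}

Let $\Ht^\circ\subset\Ht$ be the locus of smooth curves. (The definition in \cite{N} also asks that $\pi$ be \'etale near $\infty$, which we have seen is automatic.) These curves are connected. Indeed, on a component of degree $m$ that missed $\infty$, the trace of $y\,dt$ would be a form on $X'$ with a single pole, of residue $-mc\neq0$. From now on $\Sigma\to\Ht^\circ$ is the universal smooth curve, $g$ is its genus, and $C=\Sigma\sm\infty$.

\begin{prop}\label{higgs prop}
Sending $L$ to $\pi_*L\subset\pi_*L(\infty)$, with Higgs field $y\,dt$, identifies the Picard stack of $\Sigma/\Ht^\circ$ with $T^*_{\MB'}(c)^\circ$.
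\end{prop}
\begin{proof}
By \eqref{regular}, $y\,dt$ is a Higgs field. Conversely, take a family $(E_\bullet,\phi)$. The residue of $\phi$ is semisimple with eigenvalues $-c$ and $(n-1)c$, which differ by $nc$. By Hensel's lemma, the completion at $b$ has a $\phi$-stable decomposition
\begin{equation}\label{lattice}
\wh E=E^\fin\oplus E^\infty,\qquad \wh E_1=E^\fin\oplus E^\infty(b),
\end{equation}
on whose summands the residue is given by these two scalars. Thus $w$ preserves $E^\fin$, and the characteristic polynomial $f$ of $\phi$ factors as in \eqref{two pieces}. So $f$ lies in $\Ht$. The Cayley-Hamilton theorem, applied away from $b$ and to each summand, makes $E$ a $\pi_*\cO_\Sigma$-module. The corresponding sheaf on $\Sigma$ is flat over the base and torsion-free on fibers. If $f$ lies in $\Ht^\circ$, it is therefore locally free, and its rank is one because $\Sigma$ is connected. The two constructions are mutually inverse.
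\end{proof}

\subsection{Existence of Smooth Spectral Curves}
The next result shows that Theorem \ref{thm 1} is not vacuous. It is otherwise used only in Section \ref{hecke section}.

\begin{prop}\label{nonempty}
The space $\Ht$ is nonempty, and its general member is smooth and \'etale over $b$.
\end{prop}
\begin{proof}
Since $H^1(K^i(b))=0$ for $i\geq1$, a general section of $V$ is a multiple of a point of $\Ht$. If $n=1$ we are done, so let $n\geq2$; then $p>2$. Choose $\beta\in H^0(K^2(2b))$ with leading term $c^2dt^2/t^2$, and write $\theta=y\,dt$. For each $\alpha\in H^0(K)$ we get sections
\[
\alpha^n,\qquad \alpha^{n-1}\theta,\qquad \alpha^{n-2}(\theta^2-\beta)
\]
of $V$. Given $x\in X'$, choose $\alpha$ with $\alpha(x)\neq0$. On the fiber over $x$, the span of these sections contains all polynomials of degree at most one; for $x=b$, the last two restrict to nonzero multiples of $-c$ and $-2cw+\on{const}$. So a multiple root at a given point imposes two conditions, and a general section has simple roots on any given fiber.

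Now fix $\alpha$ with $\alpha(b)\neq0$. The function $\beta/\alpha^2$ has a double pole, so its differential is nonzero. Outside finitely many fibers, $\theta/\alpha$ and $(\theta^2-\beta)/\alpha^2$ thus have independent differentials, and a singularity at a given point imposes three conditions. Hence a general curve is smooth on $T^*_{X'}(c)$. It is always smooth at $\infty$.
\end{proof}

\subsection{The Canonical Form}
Put $L_0=\cO_\Sigma((n-2)\infty)$. On the ${\mathbf P}^1$-bundle, the ideal of $\Sigma$ twisted by $n-1$ times the section at infinity has degree $-1$ on fibers, so its direct images vanish. Hence
\begin{equation}\label{constant}
\pi_*L_0(\infty)=A_{n-1},\qquad \pi_*L_0=\ker\big(A_{n-1}\to (A_{n-1}/A_{n-2})|_b\big).
\end{equation}
This mirabolic bundle $G_\bullet$ is constant over $\Ht^\circ$. Fix bases of $G_1/G$ and $\det(G_b)$.

Let $J=\bigsqcup_d J_d$ be the Picard scheme of $\Sigma/\Ht^\circ$, viewed as the space of line bundles $L$ trivialized along $\infty$. Applying Proposition \ref{higgs prop} to $L_0\otimes L$, we identify
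\[
J=T^*_{\Mb'}(c)^\circ,\qquad J\times B\Gm=T^*_{\MB'}(c)^\circ .
\]
Write $\D$ for the Azumaya algebra $\D_{\Mb}(\lambda)$ on $J$. By definition, $D(\D_\MB(\lambda))^\circ$ is the quasicoherent derived category of $\D$-modules on $J\times B\Gm$.

\begin{prop}\label{key}
Let $S$ be a smooth scheme mapping to $\Ht^\circ$, let $D$ be a divisor on $C\times_\Ht S$, and let $\xi:S\to J$ classify $\cO(D)$. Then
\[
\xi^*\Det\cong\Nm_D\pi^*\cO(b),\qquad \xi^*\theta_{\Mb}=\Tr_D\theta_X .
\]
\end{prop}
\begin{proof}
We may work with the universal divisor over a product of two symmetric powers of $C$. Equalities of Cartier divisors and of forms can then be checked on the ordered power. There $D=\sum m_i\sigma_i$, with sections $\sigma_i$ and $m_i=\pm1$. Put $x_i=\pi(\sigma_i)$ and $E=\pi_*L_0(D)$.

We have $E_1/E=G_1/G$, because $D$ avoids $\infty$, and $\det E=(\det G)(\sum m_ix_i)$. So the fixed bases give a rational section $s$ of $\xi^*\Det$ with divisor $\sum m_ix_i^*(b)$. The section $1$ of $\Nm_D\pi^*\cO(b)$ has the same divisor. Matching these two sections gives the isomorphism.

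It suffices to compare the two forms on the dense open set where the $x_i$ are distinct, differ from $b$, and are not branch points of $\pi$. (The map $\pi$ is separable, since $n<p$.) There $E_\bullet$ agrees with the constant bundle $G_\bullet$ away from the $x_i$, and $s$ is constant. Near $x_i$, take a coordinate $u$ on $X'$ and write $\theta_X=y\,du$. Let $e$ be the idempotent of the completion of $G=\pi_*L_0$ that belongs to the sheet through $\sigma_i$. The lattice $E$ is $hG$, where
\[
h=(1-e)+(u-x_i)^{-m_i}e .
\]
Denote the derivative along a tangent vector to $S$ by a dot. The resulting deformation is $(\gamma,0)$, with $\gamma_{x_i}=\dot hh^{-1}$ and
\[
\dot h=\big((u-x_i)^{-m_i}-1\big)\dot e+m_i\dot x_i(u-x_i)^{-m_i-1}e .
\]
Differentiating $e^2=e$ shows that $\dot e$ is off-diagonal with respect to $e$, whereas $\phi$ and $h$ commute with $e$. So the term containing $\dot e$ contributes nothing to the trace, and
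\[
\Res_{x_i}\tr(\phi\gamma_{x_i})=m_i\dot x_i\Res_{x_i}\frac{\tr(\phi e)}{u-x_i}=m_i\,y(\sigma_i)\,\dot x_i .
\]
By \eqref{pairing}, $\xi^*\theta_{\Mb}=\sum m_i\sigma_i^*\theta_X=\Tr_D\theta_X$.
\end{proof}

\section{Twisted Local Systems}\label{loc section}
A {\em $\lambda$-twisted mirabolic local system} is a mirabolic bundle $E_\bullet$ on $X$ with a connection $\nabla$ on $E|_{X\sm b}$ such that $\nabla_{\partial_z}+\lambda/z$ maps $E$ into $E_1$. In other words, $\nabla$ has a logarithmic pole and the image of $\Res_b\nabla+\lambda$ lies in the distinguished line. The $p$-curvature is horizontal, so its characteristic polynomial $f$ is defined over $X'\sm b$. We will see that $f\in\Ht$. The local system is {\em generic} if $f\in\Ht^\circ$.

\subsection{An Azumaya Algebra on the Spectral Curve}
Fix an integer $\ell$ representing $\overline{\ell}$, and put
\[
\nu=(1-n)\lambda+\ell,\qquad\text{so that}\qquad \nu^p-\nu=(1-n)c .
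\]
Cover $\Sigma$ by the open sets $C$ and $C_\infty=\pi^{-1}(X'\sm b)\cup\infty$. By \eqref{regular}, the form $y\,dt$ defines maps
\[
C\to T^*_{X'}(c),\qquad C_\infty\to T^*_{X'}((1-n)c).
\]
Pull back $\D_X(\lambda)$ along the first and $\D_X(\nu)$ along the second. On the overlap both are the pullback of $\D_{X\sm b}$. They therefore glue to an Azumaya algebra $\cA$ of rank $p^2$ on $\Sigma$.

\begin{prop}\label{loc prop}
The characteristic polynomial of the $p$-curvature maps $\MLoc$ to $\Ht$. For $S\to\Ht^\circ$, the functor $\pi_*$ identifies splitting modules of $\cA$ on $\Sigma\times_\Ht S$ with lifts of $S$ to $\MLoc^\circ$.
\end{prop}
\begin{proof}
Take a family $(E_\bullet,\nabla)$. The residue theorem for $\det E$ gives $\tr\Res_b\nabla=-\ell$. So $\Res_b\nabla+\lambda$ has trace $n\lambda-\ell=\lambda-\nu\neq0$, and is this multiple of a projector onto the distinguished line. Thus $\Res_b\nabla$ is semisimple with eigenvalues $-\lambda$ and $-\nu$.

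Put $\delta=\nabla_{z\partial_z}$. The operator $ty=\delta^p-\delta$ is $\cO$-linear and horizontal. Its eigenvalues at $b$ are $-c$ and $(n-1)c$. Hensel's lemma now gives a horizontal decomposition \eqref{lattice}, with scalar residue $-\lambda$ on $E^\fin$ and $-\nu$ on $E^\infty$. This says exactly that
\begin{equation}\label{two modules}
E^\fin\text{ is a }\D_X(\lambda)\text{-module},\qquad E^\infty\text{ is a }\D_X(\nu)\text{-module}.
\end{equation}
In particular, the central element $w=(\partial_z+\lambda/z)^p$ preserves $E^\fin$. So $f$ factors as in \eqref{two pieces} and lies in $\Ht$.

Suppose that $f$ lies in $\Ht^\circ$. By Cayley-Hamilton and \eqref{two modules}, $\Fr_*E=\pi_*\cF$ for an $\cA$-module $\cF$. It is flat over the base and torsion-free on fibers, hence locally free. Since $\Fr_*E$ has rank $np$ and $\Sigma$ is connected, $\cF$ has rank $p$. So it is a splitting module.

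Conversely, let $\cF$ be a splitting module. Then $\pi_*\cF$ is an $\cO_X$-module that is flat over the base and torsion-free of rank $n$ on fibers. So it is a bundle $E$, and it has a connection away from $b$. The decomposition \eqref{two pieces} induces a decomposition of $\wh E$ satisfying \eqref{two modules}. Defining $E_1$ by \eqref{lattice}, we obtain a local system with spectral curve $\Sigma$. Its degree in $k$ is $(n-1)\lambda+\nu=\ell$. The two constructions are mutually inverse.
\end{proof}

\subsection{Torsor Structure}
Write $\MLoc^\circ=M\times B\Gm$, where $M$ classifies local systems with $E_1/E$ trivialized. Let $M_i\subset M$ be the locus where $\deg E=\ell+pi$.

\begin{corollary}\label{torsor}
For every $i\in{\mathbb Z}$, $M_i$ is a scheme, and is an \'etale locally trivial $J_0$-torsor over $\Ht^\circ$.
\end{corollary}
\begin{proof}
By Tsen's theorem, $\cA$ splits on each geometric fiber of $\Sigma/\Ht^\circ$. The obstruction to deforming a splitting module lies in $H^2(\cO)=0$. So $M\to\Ht^\circ$ is smooth and surjective, and has \'etale local sections. Two splitting modules differ by a line bundle $L$, and tensoring with $L$ multiplies $E_1/E$ by $L|_\infty$ and raises $\deg E$ by $p\deg L$. Hence $M$ is a $J$-torsor and $M_i$ is a $J_0$-torsor. Finally, the map $M_i\to J$ given by $\det\cF$ is locally a translate of multiplication by $p$. So it is finite, and $M_i$ is a scheme.
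\end{proof}

\section{Fourier-Mukai Duality}\label{FM section}
We recall the classical duality for Jacobians, construct the kernel, and prove Theorem \ref{thm 1}.

\subsection{Duality for Jacobians}
Let $\cU$ be the universal line bundle on $J_0\times_\Ht\Sigma$, trivialized along $\infty$. The following holds for every smooth projective family of connected curves with a section.

\begin{thm}[{\cite[Section~1.3]{De}, \cite[Theorem~1.1]{Mu}}]\label{mukai}
The abelian scheme $J_0$ is its own dual, by a Poincar\'e bundle $\cQ$ on $J_0\times_\Ht J_0$ whose pullback along any family $\cO(D)$ in the second factor is $\Nm_D\cU$. The integral functor with kernel $\cQ$ is an autoequivalence of $\Dqc(J_0)$.
\end{thm}
Identify $J_d$ with $J_0$ by $L\mapsto L(-d\infty)$. Since $\cU$ is trivial along $\infty$, the formula $\Nm_D\cU$ then describes $\cQ$ on $J_0\times_\Ht J_d$ as well.

\subsection{Construction of the Kernel}
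Let $\cF$ be the universal splitting module on $M\times_\Ht\Sigma$. On $M\times_\Ht C$ it splits the pullback of $\D_X(\lambda)$, so Lemma \ref{dictionary} turns it into
\[
N\in\Conn(M\times_\Ht C,\theta_X).
\]
Fix $x_0\in X'\sm b$. Let $W_{d,j}\cong C^{(d+nj)}$ be the scheme of divisors $D$ of degree $d$ on $C$ for which $D+j\pi^*x_0$ is effective. Let $\rho:W_{d,j}\to J_d$ send $D$ to $\cO(D)$. The fiber of $\rho$ over $L$ consists of the sections of $L(j\pi^*x_0)$ with value $1$ at $\infty$. By Riemann-Roch, $\rho$ is thus a torsor under a vector bundle once $d+nj\geq2g$.

On $M\times_\Ht W_{d,j}$, the connection $\Nm_DN$ has $p$-curvature $\Tr_D\theta_X$. This equals $\rho^*\theta_{\Mb}$, by Proposition \ref{key}. So, by Lemma \ref{dictionary}, $\Nm_DN$ defines a splitting module of $\rho^*\D$. By Lemma \ref{descent} there is a splitting module $P$ of the pullback of $\D$ to $M\times_\Ht J_d$, unique up to isomorphism, such that
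\begin{equation}\label{kernel}
\rho^*P\ \text{ corresponds to }\ \Nm_DN .
\end{equation}
Since $W_{d,j}\subset W_{d,j+1}$, uniqueness shows that $P$ does not depend on $j$. Letting $d$ vary, we obtain $P$ on $M\times_\Ht J$.

\subsection{Main Equivalence Theorem}
\begin{thm}\label{components}
For all $i$ and $d$, the functor
\[
\Psi_{i,d}:\Dqc(M_i)\to \Dqc(J_d,\D),\qquad \cG\mapsto pr_{2*}(P\otimes pr_1^*\cG),
\]
is an equivalence. Its inverse has kernel $P^\vee\otimes\omega_{M_i/\Ht}[g]$.
\end{thm}
\begin{proof}
Both $M_i$ and $J_d$ are smooth and proper over $\Ht^\circ$. By Grothendieck duality, the stated kernel gives the right adjoint of $\Psi_{i,d}$, and the unit and counit commute with flat base change. So we may work \'etale locally on $\Ht^\circ$, and assume that $M_i$ has a section.

Let $\cF_0$, $N_0$ and $P_0$ be the restrictions of $\cF$, $N$ and $P$ to this section. It identifies $M_i$ with $J_0$ in such a way that $\cF=\cF_0\otimes\cU$. Then $N=N_0\otimes\Fr^*\cU$, so
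\[
\Nm_DN=\Nm_DN_0\otimes\Fr^*\Nm_D\cU .
\]
By \eqref{kernel}, this says that $\rho^*P\cong\rho^*(P_0\otimes\cQ)$. Hence $P\cong P_0\otimes\cQ$, by Lemma \ref{descent}. So $\Psi_{i,d}$ is the equivalence of Theorem \ref{mukai} followed by the Morita equivalence $P_0\otimes-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Decomposing by components and by $\Gm$-weights $m$ gives
\[
\Dqc(\MLoc^\circ)=\prod_{(i,m)\in{\mathbb Z}^2}\Dqc(M_i),\qquad
D(\D_\MB(\lambda))^\circ=\prod_{(d,m)\in{\mathbb Z}^2}\Dqc(J_d,\D).
\]
Define a kernel $\cP$ on $(M\times B\Gm)\times_\Ht(J\times B\Gm)$ by giving $P|_{M_i\times_\Ht J_d}$ weight $d$ for the first $\Gm$ and weight $i$ for the second. Its integral functor $\Psi$ carries the factor $(i,-d)$ to the factor $(d,i)$ by $\Psi_{i,d}$. This matches the factors bijectively, so $\Psi$ is an equivalence. Its inverse $\Phi$ is the integral functor of the adjoint kernel.
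\end{proof}
The proof applies equally to the tensor product of $P$ with any line bundle on $J$. We use this freedom in the next section.

\section{Hecke Operators}\label{hecke section}
Let $\on{Hecke}_r$ classify a point $x\in X$ and an inclusion $E_\bullet\subset F_\bullet$ such that $F/E$ is an $r$-dimensional vector space at $x$ and $E_1/E\to F_1/F$ is an isomorphism. By the last condition we may work with $\Mb$ in place of $\MB$. The projections $q_1=(x,E_\bullet)$ and $q_2=F_\bullet$ are smooth. Indeed, $\on{Hecke}_r$ is open both in the Grassmann bundle of subspaces $F/E\subset E(x)_x$ and in the Grassmann bundle of quotients $F_1/E_1$ of $(F_1)_x$.

Since $\det F=(\det E)(rx)$, we have $q_2^*\Det=q_1^*(\cO(rb)\boxtimes\Det)$. The Hecke functor is the composite of $\D$-module operations ${\mathbf H}_r=q_{1*}q_2^*$. Let $\Luniv$ be the direct image of $\cF|_C$, regarded as a family of $\D_X(\lambda)$-modules on $X$, and put ${\mathbf T}_r(\cG)=\cG\otimes\wedge^r\Luniv$. For both functors, the resulting twist along $X$ is $r\lambda$.

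\subsection{The Support of the Hecke Functor}
Let $Y\to X'\times\Ht^\circ$ classify a point $x$ together with an effective divisor $D\leq\pi^*x$ of degree $r$ on $C$. Adding the points of $D$ in the fiber over $x$ defines $\tau:Y\to T^*_{X'}(rc)$.

Let $\overline Y$ be the analogous scheme for $\Sigma$, which contains $Y$ as an open set. Locally it is a base change of the multiplication map ${\mathbf P}^r\times{\mathbf P}^{n-r}\to{\mathbf P}^n$ of binary forms. So it is finite flat of degree $\binom nr$ over $X'\times\Ht^\circ$, and is Cohen-Macaulay. For $x\neq b$ and $i\geq1$ we have $H^1(K^i(b-x))=0$, so the affine map from $\Ht$ to monic polynomials on the fiber over $x$ is onto. Hence $Y$ is smooth away from $x=b$. By Proposition \ref{nonempty}, it is also smooth at the generic points of that divisor. Thus $Y$ is normal.

Let $\Gamma=\on{Hecke}_r'\times_{\Mb'}J$, formed using $q_2'$. It is smooth of relative dimension $r(n-r)$ over $X'\times J$. Restricting covectors to the fibers of $q_1'$ gives a section of $\Omega_{q_1'}$ on $\Gamma$. On its zero scheme $Z_r$ the covector also comes from $X'\times\Mb'$, so we have maps
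\[
T^*_{X'}(rc)\times T^*_{\Mb'}(c)\xleftarrow{\ s_1\ }Z_r\xrightarrow{\ s_2\ }J .
\]

\begin{lemma}\label{support}
This section is regular, and $Z_r\cong Y\times_\Ht J$, with $s_1(x,D,L)=(\tau(x,D),L)$ and $s_2(x,D,L)=L(D)$.
\end{lemma}
\begin{proof}
The inclusion $L\subset L(D)$ identifies $Y\times_\Ht J$ with the closed subscheme of $\Gamma$ on which $E_1$ is a $\pi_*\cO_\Sigma$-submodule of $F_1$. The tangent space to a fiber of $q_1'$ is spanned by the pairs \eqref{integral pairs} for $E_\bullet$, acting on $F_\bullet$. For $x=b$ this uses $E_1\not\subset F$. So, by Section \ref{cotangent}, a $k$-point lies in $Z_r$ exactly when the Higgs field $\phi$ of $F_\bullet$ is also a Higgs field on $E_\bullet$. By Proposition \ref{higgs prop}, $Z_r$ and $Y\times_\Ht J$ have the same points.

In particular, $Z_r$ is quasifinite over $X'\times J$. It is cut out by $r(n-r)$ equations, so these form a regular sequence and $Z_r$ is flat over $X'\times J$. For $x\neq b$, formula \eqref{pairing} identifies the section with the component $E/F(-x)\to (F/E)\otimes K$ of $\phi$. So the two subschemes agree there, and by flatness they agree everywhere.

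The formula for $s_2$ is clear, and the second component of $s_1$ is $L$ by \eqref{pairing}. The canonical forms have the same pullback under $s_1$ and $s_2$. By Proposition \ref{key}, the first component of $s_1$ therefore pulls the canonical form back to $\Tr_D\theta_X$. So it equals $\tau$ on the dense open set where $\pi$ is \'etale over $x$, and hence everywhere.
\end{proof}

We next express the direct image in these terms. For a smooth map $q:U\to Z$ of relative dimension $m$, the Spencer resolution shows that the $\D$-module direct image of $\cS$ is the sheaf direct image of $R{\mathcal H}om_{\D_U}(\D_{U\to Z},\cS)[m]$. The bimodule lives on the subbundle $\iota:U'\times_{Z'}T^*_{Z'}(c)\hookrightarrow T^*_{U'}(c)$, whose normal bundle is $\Omega_{q'}$. So $q_*$ consists of $\iota^![m]=\omega_{q'}\otimes\iota^*$, then the equivalence of Theorem \ref{azumaya}(2), and then direct image to $T^*_{Z'}(c)$. Similarly, $q^*$ consists of pullback, that equivalence, and $\iota_*$. As the section defining $Z_r$ is regular, we obtain
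\begin{equation}\label{hecke formula}
{\mathbf H}_r(\cS)=s_{1*}\big(\omega_{q_1'}\otimes s_2^*\cS\big),
\end{equation}
with the equivalences of Theorem \ref{azumaya}(2) understood.

\subsection{Exterior Powers}
Part (2) of the next lemma is a known description of exterior powers; compare \cite[Lemma~5.8]{BB} and \cite{LT}.

\begin{lemma}\label{wedge}
There is a splitting module $\cF_r$ of $\tau^*\D_X(r\lambda)$ on $M\times_\Ht Y$ such that:
\begin{enumerate}
\item On the smooth locus, $\cF_r$ corresponds to $\Nm_DN$.
\item The direct image of $\cF_r\otimes K^{-\binom r2}$ to $M\times X'$ is $\wedge^r\Luniv$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the factor $M$ from the notation. View $\cF$ as a line bundle on $X\times_{X'}C$ with a twisted connection along $X$. Let $\cF_r$ be its norm along $X\times_{X'}D\to X\times_{X'}Y$. If $\cF$ has local connection form $a\,dz$, give $\cF_r$ the form $\Tr(a)\,dz$. Taking the trace of the equation $a^p+\partial_z^{p-1}a=w$ shows that $\cF_r$ has $p$-curvature $\tau$, so it is a splitting module. The transition functions and connection forms of its pullback to $\wt Y$ agree with those of $\Nm_DN$ on the dense open set where $D$ is \'etale. This proves (1).

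The basis $1,w,\dots,w^{r-1}$ gives $\det\cO_D=K^{-\binom r2}$. So restriction to $D$ is a horizontal map from $\wedge^r\Luniv$ to the direct image of $\det(\cF|_D)=\cF_r\otimes K^{-\binom r2}$. To see that it is bijective, consider first the same map of $\cO$-modules for $E$, $\Sigma$ and $\overline Y$. Locally $\cO_\Sigma$ is generated by one element $u$, and $\cF$ is trivial. Up to sign, the map sends $u^{m_1}\wedge\dots\wedge u^{m_r}$ to $1\wedge u\wedge\dots\wedge u^{r-1}$ times a Schur polynomial in the points of $D$. Schur polynomials span the symmetric polynomials, so the map is onto. Both sides are locally free of rank $\binom nr$, so it is an isomorphism.

Finally, passing from $\Sigma$ to $C$ inverts $t$ on the summand $\wedge^{r-1}E^\fin\otimes E^\infty$ of $\wedge^r\wh E$. It also inverts $t$ on the matching part of $\overline Y$, where $D$ meets $\Sigma^\infty$. This proves (2).
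\end{proof}

\subsection{The Eigenvalue Property}
To absorb the factor $\omega_{q_1'}$ in \eqref{hecke formula}, we twist the kernel by the line bundle
\[
\kappa=\det R\Gamma(E)^{-n}\otimes\det R\Gamma(\det E\otimes K^{1-n})
\]
on $\Mb'$. It plays the part of the square root of the canonical bundle in \cite{BD}. The Grassmannian description of $q_1$ and the equality $\det F=(\det E)(rx)$ give
\begin{align*}
\omega_{q_1'}&=\det(F/E)^{n}\otimes(\det E_x)^{-r}\otimes K^{nr},\\
\kappa(F)\otimes\kappa(E)^{-1}&=\det(F/E)^{-n}\otimes(\det E_x)^{r}\otimes K^{r(1-n)-r(r+1)/2}.
\end{align*}
Multiplying, we get
\begin{equation}\label{kappa}
\omega_{q_1'}\otimes\kappa(F)=K^{-\binom r2}\otimes\kappa(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm 2}]
Let $D_1$ be the universal divisor over $W_{d,j}$. By \eqref{kernel}, the pullback of $s_2^*P$ to the smooth locus of $M\times_\Ht Y\times_\Ht W_{d,j}$ corresponds to
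\[
\Nm_{D+D_1}N=\Nm_DN\otimes\Nm_{D_1}N .
\]
By Lemma \ref{wedge}(1), so does the pullback of $\cF_r\boxtimes P$. The identifications of twisting bundles are consistent, since all of them match the evident generators away from $b$. Lemmas \ref{dictionary} and \ref{descent} now give $s_2^*P\cong\cF_r\boxtimes P$ on the smooth locus of $M\times_\Ht Z_r$. Both sides are vector bundles on a normal scheme, so the isomorphism extends over all of it. By \eqref{hecke formula}, \eqref{kappa} and Lemma \ref{wedge}(2),
\[
(1\times{\mathbf H}_r)(P\otimes\kappa)\cong\wedge^r\Luniv\otimes(P\otimes\kappa).
\]
The weights also agree: over $M_i\times_\Ht J_d$, both sides have weights $d+r$ and $i$.

Define $\Psi$ and $\Phi$ using the kernel $\cP\otimes\kappa$, and extend them to be constant along $X$. Flat base change and the projection formula give ${\mathbf H}_r\circ\Psi\simeq\Psi\circ{\mathbf T}_r$. Composing with $\Phi$ on both sides proves the theorem.
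\end{proof}

\end{document}
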